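\documentclass[11pt]{article}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\nsp}{NSP}
\newcommand{\bA}{\mathbf A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\e}{\mathsf e}
\newcommand{\xs}{\mathsf s}
\newcommand{\xr}{\mathsf r}
\newcommand{\xm}{\mathsf m}
\newcommand{\xp}{\mathsf p}
\newcommand{\xg}{\mathsf g}
\newcommand{\xt}{\mathsf t}

\title{A Finite Relation Algebra with a coNP-Complete\\ Network Satisfaction Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

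\begin{document}
\maketitle

\begin{abstract}
Hirsch's \emph{Really Big Complexity Problem} asks for the complexity of the network satisfaction problem of every finite relation algebra. The classifications obtained so far separate problems in P from NP-complete ones. We show that, unless NP equals coNP, finite relation algebras in general do not even admit a dichotomy between P and NP-hardness: there is an integral relation algebra with 17 atoms whose network satisfaction problem is coNP-complete. Its atom structure has a conservative Siggers polymorphism, so it satisfies the condition that Bodirsky and Kn\"auer proved sufficient for tractability in the symmetric case with a flexible atom. A variant of the algebra has a $\Sigma_2^p$-complete network satisfaction problem. The proofs rest on an exact description of the satisfiable networks.
\end{abstract}

\section{Introduction}

A finite \emph{relation algebra} $\bA$ records how finitely many binary relations behave under the Boolean operations, converse, and composition. Its \emph{network satisfaction problem}, $\nsp(\bA)$, asks whether a finite system of constraints from $\bA$ can be satisfied in some representation of $\bA$ by concrete relations~\cite{LM94}. Many problems of qualitative reasoning about time and space have this form.

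In 1996, Hirsch~\cite{Hir96} asked which finite relation algebras have a tractable network satisfaction problem, and called this the \emph{Really Big Complexity Problem (RBCP)}. Each classification found since then is a dichotomy between P and NP-completeness. Cristani and Hirsch~\cite{CH04} treated the algebras with at most three atoms, and Bodirsky, Jahn, Kn\"auer, Kone\v cn\'y, and Winkler~\cite{BJKKW} those with four. Bodirsky and Kn\"auer~\cite{BK22} treated the symmetric algebras with a flexible atom. For algebras with a normal representation, a dichotomy is predicted by the conjecture of Bodirsky and Pinsker~\cite{BPP21,Bod18}.

Two limits to such results are known. Hirsch~\cite{Hir99} encoded a tiling problem to obtain an undecidable network satisfaction problem. Building on this, Bodirsky and Kn\"auer~\cite{BK23} showed that one cannot decide from $\bA$ whether $\nsp(\bA)$ is in P (see also~\cite{BJKKW}). Neither result excludes the natural general answer to the RBCP, namely that $\nsp(\bA)$ is always in P or NP-hard.

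There is a structural reason to expect that answer. A network may use \emph{every} union of atoms as a constraint, so these problems resemble conservative constraint satisfaction problems (CSPs), which have a dichotomy over finite domains~\cite{Bul03}. As soon as two atoms have incomparable effects, their union tends to encode a Boolean variable, and NP-hardness follows. Nevertheless, we prove the following.

\begin{theorem}\label{thm:main}
There is an integral representable relation algebra $\bA$ with $17$ atoms such that $\nsp(\bA)$ is coNP-complete. The problem remains coNP-hard for atomic closed networks.
\end{theorem}

\begin{corollary}\label{cor:main}
If $\mathrm{NP}\neq\mathrm{coNP}$, then there is a finite relation algebra whose network satisfaction problem is decidable, is not in NP, and is not NP-hard. In particular, it is neither in P nor NP-hard.
\end{corollary}

Throughout, hardness refers to polynomial-time many-one reductions. To our knowledge, no example with any such gap was known, and every network satisfaction problem previously shown to be decidable lies in NP. We also show that $\bA$ satisfies the algebraic tractability condition of~\cite{BK22} (Proposition~\ref{prop:siggers}), and that a variant of $\bA$ has a $\Sigma^p_2$-complete network satisfaction problem (Proposition~\ref{prop:sigma}).

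For CSPs of infinite structures, coNP-complete examples are due to Bodirsky and Grohe~\cite{BG08}, and examples throughout the polynomial hierarchy to Guzm\'an-Pro and Rydval~\cite{GR26}. There one may forbid an infinite family of substructures at will, and one may choose which relations occur in the input. Neither is possible here. A finite composition table has to enforce the forbidden configurations in \emph{all} representations, and every relation used for this purpose is available to the input, together with all unions.

\subsection{Proof Strategy}

A representation of our algebra is divided into blocks. Between any two blocks lies a matrix, whose rows are the points of one block and whose columns are the points of the other. Its entries come from a six-element chain. The composition table demands the existence of new rows, and a sequence of such rows can follow a path through the columns. Each row retains information only about the columns adjacent to all points of the path visited so far. This excludes certain paths whose points form a clique, which we call \emph{traps}. Detecting a trap is NP-hard.

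The main work is to show that traps are the only obstruction beyond the composition table. Here it is essential that rows and columns obey different rules: new rows can expose traps, whereas new columns can always be added harmlessly.

It remains to see that unions of atoms cause no NP-hardness. We arrange that larger atoms are always preferable, as for the max-closed constraints of Jeavons and Cooper~\cite{JC95}. The one exception is the choice of which block provides the rows of a matrix. That choice has no effect on any other matrix, so it can be made separately for each pair of blocks.

\subsection{Organisation of the Article}

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:algebra} defines the algebra. In Section~\ref{sec:sat} we prove that it is representable and describe its satisfiable networks. Sections~\ref{sec:hard} and~\ref{sec:conp} contain the lower and the upper bound, which are combined in Section~\ref{sec:proof}. Section~\ref{sec:atom} relates the example to the criterion of~\cite{BK22}.

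\section{Preliminaries}\label{sec:prelim}

We use the conventions of~\cite{BK22}; see~\cite{HH02} for background. A \emph{proper relation algebra} is a set of binary relations on a set $B$ that has an equivalence relation $1$ on $B$ as its largest element, contains $\emptyset$ and the equality relation $\id$, and is closed under union, complement relative to $1$, converse $^\smile$, and composition $\circ$. A \emph{representation} $\fB$ of an algebra $\bA$ is an isomorphism $a\mapsto a^\fB$ from $\bA$ to a proper relation algebra. If one exists, then $\bA$ is a \emph{representable relation algebra}. The representation is \emph{square} if $1^\fB=B^2$.

For finite $\bA$ we write $A_0$ for the set of atoms, and we identify each element of $\bA$ with the set of atoms below it. The algebra is \emph{integral} if $\id$ is an atom. A triple $(\alpha,\beta,\gamma)$ of atoms is \emph{allowed} if $\gamma\in\alpha\circ\beta$.

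\begin{definition}
An \emph{$\bA$-network} $(V;f)$ consists of a finite set $V$ and a partial map $f$ from $V^2$ to $\bA$. It is \emph{satisfiable} if there are a representation $\fB$ and a map $s\colon V\to B$ such that $(s(x),s(y))\in f(x,y)^\fB$ whenever $f(x,y)$ is defined. The problem of deciding this for a given network is denoted by $\nsp(\bA)$.
\end{definition}

For integral $\bA$, a network is \emph{atomic and closed} if $f$ is a total map into $A_0$ such that for all $x,y,z$ we have $f(x,x)=\id$ and $f(y,x)=f(x,y)^\smile$, and the triple $(f(x,y),f(y,z),f(x,z))$ is allowed. Our results also hold if all networks are required to be total, since the hard instances below are total.

\section{A Relation Algebra with Seventeen Atoms}\label{sec:algebra}

\subsection{Atoms}

The five \emph{inner atoms} are their own converses and are ordered as
\[
\id<\e_1<\e_2<\e_3<\e_4 .
\]
The six \emph{entries} form the chain
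\[
D=\{\xs<\xr<\xm<\xp<\xg<\xt\}.
\]
Each $c\in D$ is an atom, and its converse $c^\smile$ is a further atom, not in $D$. These twelve atoms are called \emph{outer}. We write $A_0$ for the set of all $17$ atoms. From now on, $<$ and $\le$ refer to the two linear orders above.

Let $P$ be the reflexive symmetric relation on $D$ with the following neighbourhoods.
\[
\begin{array}{c|cccccc}
c & \xs&\xr&\xm&\xp&\xg&\xt\\ \hline
\{c' \mid (c,c')\in P\} & \{\xs,\xr\}&\{\xs,\xr,\xm,\xt\}&\{\xr,\xm,\xt\}&\{\xp,\xt\}&\{\xg,\xt\}&D\setminus\{\xs\}
\end{array}
\]
To each inner atom $\alpha$ we assign two reflexive symmetric relations $P_\alpha$ and $Q_\alpha$ on $D$, as in Figure~\ref{fig:rel}.

\begin{figure}[ht]
\[
\begin{array}{c|l|l}
\alpha & P_\alpha & Q_\alpha\\ \hline
\id & \text{equality} & \text{equality}\\
\e_1 & P & \text{all pairs except } \{\xs,\xm\},\{\xs,\xp\},\{\xs,\xt\},\{\xr,\xp\}\\
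\e_2 & P & \text{all pairs except } \{\xs,\xt\}\\
\e_3 & \text{all pairs except } \{\xs,\xp\},\{\xs,\xg\} & \text{all pairs}\\
\e_4 & \text{all pairs} & \text{all pairs}
\end{array}
\]
\caption{The relations $P_\alpha$ and $Q_\alpha$.}\label{fig:rel}
\end{figure}

The following facts can be read off from the tables.

\begin{observation}\label{obs:rel}
\leavevmode
\begin{enumerate}
\item If $\alpha\le\beta$, then $P_\alpha\subseteq P_\beta$ and $Q_\alpha\subseteq Q_\beta$.
\item $P_{\e_3}=P\circ P$ and $P_{\e_4}=P\circ P\circ P$.
\item The entries $\xr$ and $\xt$ are $P_{\e_3}$-related to every entry. For $\alpha\ne\id$, the entry $\xg$ is $Q_\alpha$-related to every entry.
\item Let $R$ be one of the relations $P_\alpha,Q_\alpha$. If $c<c'$ and $(c,c')\notin R$, then $(c'',c')\notin R$ for all $c''\le c$.
\end{enumerate}
\end{observation}

\subsection{Composition}

A \emph{labelling} of a set $V$ is a map $N\colon V^2\to A_0$ with $N(x,x)=\id$ and $N(y,x)=N(x,y)^\smile$. It is \emph{reduced} if $N(x,y)=\id$ implies $x=y$. We call $x$ and $y$ \emph{adjacent} if $N(x,y)\in\{\e_1,\e_2\}$.

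\begin{definition}\label{def:cons}
A labelling $N$ is \emph{consistent} if the following hold for all $x,y,z$.
\begin{itemize}
\item[(C1)] If $N(x,y)=\id$, then $N(x,z)=N(y,z)$. If $y$ is adjacent to both $x$ and $z$, then $N(x,z)\neq\e_4$.
\item[(C2)] If $\alpha=N(x,y)$ is inner and $N(x,z)$ is outer, then
\[
(N(x,z),N(y,z))\in P_\alpha\quad\text{or}\quad (N(z,x),N(z,y))\in Q_\alpha .
\]
\end{itemize}
\end{definition}

\begin{definition}
The algebra $\bA$ consists of the subsets of $A_0$, with the usual Boolean operations and with identity $\{\id\}$. Converse and composition are extended from atoms to sets by taking unions. For atoms, $\gamma\in\alpha\circ\beta$ holds if and only if the labelling of three points $x,y,z$ given by $N(x,y)=\alpha$, $N(y,z)=\beta$, and $N(x,z)=\gamma$ is consistent.
\end{definition}

Since (C1) and (C2) involve three points at a time, the finite consistent labellings are exactly the atomic closed $\bA$-networks. We do not have to check the axioms of relation algebras, because we will construct a representation.

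\subsection{Blocks and Matrices}

Let $N$ be consistent. By (C2), having an inner label is an equivalence relation; its classes are the \emph{blocks}. Again by (C2), any two distinct blocks can be named $X$ and $Y$ so that $N$ maps $X\times Y$ into $D$. We call $X$ the \emph{row side} and $Y$ the \emph{column side} of this pair. A block may be the row side of one pair and the column side of another.

For sets $X$ and $Y$ labelled by inner atoms, we use the following terms.
\begin{itemize}
\item A \emph{column over $X$} is a map $h\colon X\to D$ with $(h(x),h(x'))\in P_{N(x,x')}$ for all $x,x'\in X$.
\item A \emph{row over $Y$} is a map $\rho\colon Y\to D$ with $(\rho(u),\rho(u'))\in Q_{N(u,u')}$ for all $u,u'\in Y$.
\item A \emph{matrix} is a map $M\colon X\times Y\to D$ such that every $M(\cdot,u)$ is a column over $X$ and every $M(x,\cdot)$ is a row over $Y$.
\end{itemize}
Thus, a consistent labelling amounts to a partition into blocks, an inner labelling of each block that satisfies (C1), and, for each pair of blocks, a choice of the row side and a matrix. There is no condition on points from three different blocks. Constant maps are rows, columns, and matrices, by reflexivity.

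\section{Satisfiable Networks}\label{sec:sat}

\subsection{Traps}

\begin{definition}\label{def:trap}
Let $Y$ be labelled by inner atoms. A \emph{trap} of length $k\geq1$ in a map $\rho\colon Y\to D$ is a sequence $v_0,\dots,v_k\in Y$ such that
\begin{itemize}
\item $N(v_{i-1},v_i)\le\e_1$ for $1\le i\le k$, and $N(v_i,v_j)\le\e_2$ for all $i,j$;
\item $\rho(v_0)\le\xr$, $\ \rho(v_i)\le\xm$ for $0<i<k$, and $\rho(v_k)=\xp$.
\end{itemize}
A row without a trap is \emph{safe}. A consistent labelling is \emph{good} if all rows of all its matrices are safe.
\end{definition}

\begin{observation}\label{obs:three}
A trap in a row visits at least three distinct points. In particular, it has length at least two.
\end{observation}
\begin{proof}
The points $v_0$ and $v_k$ are distinct. If there are no others, then $v_{k-1}=v_0$, because $\rho(v_{k-1})\le\xm$. Hence $(\rho(v_0),\xp)\in Q_{\e_1}$, which is false for $\rho(v_0)\le\xr$.
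\end{proof}

\begin{example}
Let $N(v_0,v_1)=N(v_1,v_2)=\e_1$ and $N(v_0,v_2)=\e_2$, and let $z$ be a fourth point whose labels to $v_0,v_1,v_2$ are $\xr,\xm,\xp$. This labelling is consistent but not good.
\end{example}

In a representation $\fB$ of $\bA$, each class of $1^\fB$ carries a consistent labelling, which assigns to a pair the atom that contains it.

\begin{lemma}\label{lem:notrap}
For every representation $\fB$ of $\bA$, these labellings are good.
\end{lemma}
\begin{proof}
Suppose not, and choose a point $z$ and a trap $v_0,\dots,v_k$ in a row $\rho=N(z,\cdot)$ with $k$ minimal. By Observation~\ref{obs:three} we have $k\ge2$.

Since $\rho(v_0)\le\xr$, we have $(\rho(v_0),\xs)\in P$, and so the triple $(\e_2,\xs,\rho(v_0))$ is allowed. As $\fB$ is a representation, there is a point $z'$ with $N(z,z')=\e_2$ and $N(z',v_0)=\xs$. Let $\rho'$ be the row of $z'$ in the same matrix.

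For each $i$ we have $N(v_0,v_i)\le\e_2$ and hence $\rho'(v_i)\ne\xt$. Moreover, $(\rho(v_i),\rho'(v_i))\in P$. It follows that $\rho'(v_i)\le\xm$ for $i<k$ and that $\rho'(v_k)=\xp$. Finally, $(\xs,\rho'(v_1))\in Q_{\e_1}$ excludes $\rho'(v_1)=\xm$, so $\rho'(v_1)\le\xr$. Therefore $v_1,\dots,v_k$ is a shorter trap, a contradiction.
\end{proof}

\subsection{Adding Rows and Columns}

In the next two lemmas, $X$ and $Y$ carry reduced inner labellings that satisfy (C1), and $\alpha\neq\id$ is an inner atom.

\begin{lemma}\label{lem:row}
Let $\rho$ be a safe row over $Y$, let $v\in Y$, and let $(\rho(v),c)\in P_\alpha$. Then there is a safe row $\rho'$ over $Y$ with $\rho'(v)=c$ and $(\rho(u),\rho'(u))\in P_\alpha$ for all $u\in Y$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:rel}(2), the cases $\alpha=\e_3$ and $\alpha=\e_4$ follow from two and three applications of the case $\alpha=\e_2$. So we may assume that $P_\alpha=P$. Put $\rho'(v):=c$.

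\medskip\noindent
\underline{Case 1:} $c\ne\xs$. For $u\ne v$, let $\rho'(u):=\xr$ if $\rho(u)=\xs$, and $\rho'(u):=\xt$ otherwise. Then $\rho$ and $\rho'$ are $P$-related at every point.

The map $\rho'$ does not take the value $\xs$, and it can take the values $\xm$ and $\xp$ only at $v$. So if $\rho'$ is not a row, or if it has a trap, then $c=\xp$ and there is a point $u$ with $N(u,v)=\e_1$ and $\rho'(u)=\xr$. In that case $\rho(u)=\xs$ and $\rho(v)\in\{\xp,\xt\}$. This contradicts $(\rho(u),\rho(v))\in Q_{\e_1}$.

\medskip\noindent
\underline{Case 2:} $c=\xs$. Then $\rho(v)\le\xr$. For $u\neq v$, define $\rho'(u)$ by the following table.
\[
\begin{array}{l|cccccc}
\rho(u) & \xs&\xr&\xm&\xp&\xg&\xt\\ \hline
N(v,u)=\e_1 & \xr&\xr&\xr&\xp&\xg&\xg\\
N(v,u)=\e_2 & \xr&\xm&\xm&\xp&\xg&\xg\\
N(v,u)\ge\e_3 & \xr&\xt&\xt&\xt&\xt&\xt
\end{array}
\]
Again, $\rho$ and $\rho'$ are $P$-related at every point.

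We show that $\rho'$ has no trap. Suppose that $v_0,\dots,v_k$ is one. By the definition of $\rho'$ we have $\rho(v_k)=\xp$ and $\rho(v_i)\le\xm$ for $i<k$. If $\rho(v_i)\le\xr$ for some $i<k$, then $v_i,\dots,v_k$ is a trap in $\rho$. Hence $\rho(v_i)=\xm$ for all $i<k$. In particular, no $v_i$ equals $v$. Since $\rho'(v_i)\ne\xt$, the table shows that $v_0,\dots,v_k$ are all adjacent to $v$. Since $\rho'(v_0)\le\xr$, it also shows that $N(v,v_0)=\e_1$. But then $v,v_0,\dots,v_k$ is a trap in $\rho$, a contradiction.

It remains to check that $\rho'$ is a row. It takes the value $\xs$ only at $v$, and no point adjacent to $v$ has the value $\xt$. If $N(v,u)=\e_1$, then $\rho(u)\ne\xp$ because $\rho(v)\le\xr$, and so $\rho'(u)\in\{\xr,\xg\}$. The only other possible violation is a pair with label $\e_1$ and values $\xr$ and $\xp$, and this would be a trap.
\end{proof}

\begin{lemma}\label{lem:col}
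Let $h$ be a column over $X$, let $y\in X$, and let $(h(y),c)\in Q_\alpha$. Then there is a column $h'$ over $X$ with $h'(y)=c$ and $(h(w),h'(w))\in Q_\alpha$ for all $w\in X$.
\end{lemma}
\begin{proof}
If $c$ is $Q_\alpha$-related to every entry, take the constant column with value $c$. This covers $\alpha\ge\e_3$, as well as $c=\xg$ and $(\alpha,c)=(\e_2,\xp)$. Two cases remain, and in both we put $h'(y):=c$.

\medskip\noindent
\underline{Case 1:} $c\in\{\xs,\xr,\xm,\xt\}$. For $w\ne y$, let $h'(w):=\xr$ if $h(w)=\xs$, or if $c=\xs$ and $w$ is adjacent to $y$. Otherwise, let $h'(w):=\xt$. Each of $\xr,\xm,\xt$ is $P$-related to both $\xr$ and $\xt$, and $(\xs,\xr)\in P$. With Observation~\ref{obs:rel}(3), it follows that $h'$ is a column.

Suppose that $(h(w),h'(w))\notin Q_\alpha$. Since $h'(w)=\xt$ implies $h(w)\neq\xs$, we must have $\alpha=\e_1$, $h(w)=\xp$, and $h'(w)=\xr$. Then $c=\xs$ and $w$ is adjacent to $y$, so $h(y)\in\{\xp,\xt\}$. This contradicts $(h(y),c)\in Q_{\e_1}$.

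\medskip\noindent
\underline{Case 2:} $(\alpha,c)=(\e_1,\xp)$. For $w\ne y$, let $h'(w):=\xg$ if $h(w)=\xs$, and $h'(w):=\xt$ otherwise. Then $h$ and $h'$ are $Q_{\e_1}$-related at every point. We have $h(y)\notin\{\xs,\xr\}$, so no point $w$ adjacent to $y$ satisfies $h(w)=\xs$. Hence all these points receive the value $\xt$. As $(\xp,\xt),(\xg,\xt)\in P$ and $(\xp,\xg)\in P_{\e_3}$, the map $h'$ is a column.
\end{proof}

We can now supply every witness that the composition table asks for.

\begin{proposition}\label{prop:ext}
Let $N$ be a good reduced labelling of $V$, let $x,y\in V$ (possibly equal), and let $z\notin V$. Suppose that labels $N(z,x),N(z,y)\ne\id$ are prescribed so that the labelling of $\{x,y,z\}$ is consistent. Then $N$ extends to a good reduced labelling of $V\cup\{z\}$ with these labels.
\end{proposition}
\begin{proof}
For a set $C$ of entries, let $\varphi(C):=\xr$ if $\xs\in C$, and $\varphi(C):=\xt$ otherwise. Note that
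\begin{equation}\label{eq:fill}
\text{if $C^2\subseteq P_{\e_3}$, then $\varphi(C)$ is $P$-related to every element of $C$.}
\end{equation}
Indeed, if $\xs\in C$, then $C\subseteq\{\xs,\xr,\xm,\xt\}$. Up to exchanging $x$ and $y$, there are three cases.

\medskip\noindent
\underline{Case 1:} Both prescribed labels are outer. We let $\{z\}$ be a new block and define its matrix with each old block $W$. At most two entries of this matrix are prescribed. If there are two, then they agree on the row side, since the labelling of $\{x,y,z\}$ is consistent. If there are none, we let $\{z\}$ be the row side.

If $\{z\}$ is the row side, we fill the remaining entries with $\xg$. This gives a row by Observation~\ref{obs:rel}(3). It is safe by Observation~\ref{obs:three}, since at most two points have a value below $\xg$.

If $\{z\}$ is the column side, we give each $w\in W\setminus\{x,y\}$ the value $\varphi(C_w)$. Here $C_w$ is the set of prescribed entries at those of $x,y$ that are adjacent to $w$. If both are adjacent to $w$, then $N(x,y)\le\e_3$ by (C1), so~\eqref{eq:fill} applies. Together with $(\xr,\xt)\in P$ and Observation~\ref{obs:rel}(3), this shows that we obtain a column. All rows over $\{z\}$ are safe.

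\medskip\noindent
\underline{Case 2:} Both prescribed labels are inner. Then $x$ and $y$ lie in one block $X$. We add $z$ to $X$ and put $N(z,w):=\e_3$ for $w\in X\setminus\{x,y\}$. This preserves (C1), since a triangle with a label $\e_3$ and no label $\id$ satisfies it. Let $W$ be another block.

If $X$ is the column side, we add the constant column $\xg$. Every row remains a row by Observation~\ref{obs:rel}(3), and it remains safe because $\xg>\xp$.

If $X$ is the row side, we put $N(z,u):=\varphi(C_u)$ for $u\in W$. Here $C_u$ is the set of entries $N(w,u)$ for those $w\in\{x,y\}$ that are adjacent to $z$. The new row has only the values $\xr$ and $\xt$, so it is a safe row. If both $x$ and $y$ are adjacent to $z$, then $N(x,y)\le\e_3$. Hence every column remains a column, by~\eqref{eq:fill} and Observation~\ref{obs:rel}(3).

\medskip\noindent
\underline{Case 3:} The label $\alpha=N(z,x)$ is inner and $N(z,y)$ is outer. Then $x$ and $y$ lie in distinct blocks $X$ and $Y$. We add $z$ to $X$. For $w\in X\setminus\{x\}$, we put $N(z,w):=\e_3$ if $x$ is adjacent to both $z$ and $w$, and $N(z,w):=\e_4$ otherwise. The only point that can be adjacent to $z$ is $x$, so (C1) is preserved.

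The matrices between $X$ and the blocks other than $Y$ are extended as in Case~2, with $\{x\}$ in place of $\{x,y\}$. That argument only used that the remaining labels $N(z,w)$ are at least $\e_3$. In the matrix between $X$ and $Y$, one new entry $c$ is prescribed, at $y$.

If $X$ is the row side, then $(N(x,y),c)\in P_\alpha$. We obtain the row of $z$ by applying Lemma~\ref{lem:row} to the row of $x$. If $w\ne x$ and $N(z,w)=\e_3$, then the rows of $z$ and $w$ are both $P$-related to the row of $x$, and hence $P_{\e_3}$-related to each other. The label $\e_4$ imposes no condition. So we obtain a matrix with safe rows.

If $X$ is the column side, then $(N(y,x),c)\in Q_\alpha$. We obtain the column of $z$ by applying Lemma~\ref{lem:col} to the column of $x$. The labels $\e_3$ and $\e_4$ impose no condition on rows, so we obtain a matrix. Since $z$ is adjacent to at most one point, it lies on no trap, by Observation~\ref{obs:three}. So all rows remain safe.
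\end{proof}

\subsection{Representations}

A \emph{solution} of an $\bA$-network $(V;f)$ is a good labelling $N$ of $V$ such that $N(x,y)\in f(x,y)$ whenever $f(x,y)$ is defined.

\begin{theorem}\label{thm:char}
The algebra $\bA$ is an integral representable relation algebra. An $\bA$-network is satisfiable if and only if it has a solution.
\end{theorem}
\begin{proof}
We use the step-by-step method that goes back to Lyndon~\cite{Lyn50} (see~\cite{HH02}). Let $N$ be a good labelling of a finite non-empty set, for instance of a single point. By (C1), points joined by $\id$ can be identified, so we may assume that $N$ is reduced.

A \emph{task} consists of points $x,y$ and an allowed triple $(\alpha,\beta,N(x,y))$. It is \emph{fulfilled} by a point $z$ with $N(x,z)=\alpha$ and $N(z,y)=\beta$. If $\alpha$ or $\beta$ is $\id$, then $x$ or $y$ fulfils the task. Otherwise, Proposition~\ref{prop:ext} fulfils it with a new point. In each of infinitely many rounds we fulfil the finitely many tasks present at the start of the round. The union is a reduced consistent labelling of a countable set $B$ in which all tasks are fulfilled.

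For $a\subseteq A_0$, put $a^\fB:=\{(x,y)\in B^2\mid N(x,y)\in a\}$. This assignment preserves the Boolean operations, the identity, and converse. We have $a^\fB\circ b^\fB\subseteq(a\circ b)^\fB$ by consistency, and the reverse inclusion because all tasks are fulfilled. Every atom $\alpha$ occurs as a label, since $(\alpha,\alpha^\smile,\id)$ is allowed. So the assignment is injective, and $\fB$ is a square representation. This proves the first statement. It also shows that every network with a solution is satisfiable.

Conversely, let $s$ satisfy $(V;f)$ in a representation $\fB$. If $(s(x),s(y))\in1^\fB$, let $N(x,y)$ be the atom that contains this pair. On all other pairs $f$ is undefined. Fix a linear order on the classes of $1^\fB$, and put $N(x,y):=\xg$ if the class of $s(x)$ precedes the class of $s(y)$. Then $N$ is good within each class by Lemma~\ref{lem:notrap}, and the matrices between different classes are constant. So $N$ is a solution.
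\end{proof}

\section{coNP-Hardness}\label{sec:hard}

The following reduction adapts the hardness proof of Gabow, Maheshwari, and Osterweil for paths that avoid forbidden pairs~\cite{GMO76}.

\begin{proposition}\label{prop:hard}
$\nsp(\bA)$ is coNP-hard, even for atomic closed networks.
\end{proposition}
\begin{proof}
Let $\Phi$ be a 3-CNF formula with clauses $C_1,\dots,C_n$, where $n\ge1$. We define a set $Y$ with layers $0,\dots,n+1$. Layer $0$ is a single point $u_0$, and layer $n+1$ is a single point $u_{n+1}$. For $1\le i\le n$, layer $i$ has one point for each literal of $C_i$.

Two points \emph{agree} if they lie in different layers and do not stand for complementary literals. For distinct $u,v\in Y$, put
\[
N(u,v):=\begin{cases}
\e_1&\text{if $u,v$ agree and lie in consecutive layers,}\\
\e_2&\text{if $u,v$ agree and do not lie in consecutive layers,}\\
\e_3&\text{otherwise.}
\end{cases}
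\]
Add a point $z$ with $N(z,u_0):=\xr$, $N(z,u_{n+1}):=\xp$, and $N(z,u):=\xm$ for all other $u\in Y$. This labelling is consistent, because $\e_4$ and $\xs$ do not occur and $N(u_0,u_{n+1})=\e_2$.

A trap in the row of $z$ leads from $u_0$ to $u_{n+1}$ and changes the layer by at most one in each step. So it visits all layers, and its distinct points agree. It therefore selects a literal from every clause without selecting two complementary ones, and $\Phi$ is satisfiable. Conversely, given a satisfying assignment, choose a true literal in each clause. Together with $u_0$ and $u_{n+1}$, the chosen points form a trap.

By Theorem~\ref{thm:char}, the network $N$ is satisfiable if and only if $\Phi$ is unsatisfiable.
\end{proof}

\section{Containment in coNP}\label{sec:conp}

Guessing a solution and checking that it has no trap only places $\nsp(\bA)$ in $\Sigma_2^p$. We now show that the guess can be avoided.

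Fix a network $(V;f)$. Let $L(x,y)$ be the \emph{list} of all atoms $\alpha$ with $\alpha\in f(x,y)$ and $\alpha^\smile\in f(y,x)$, where an undefined value of $f$ imposes no condition. If $\id\notin L(x,x)$ for some $x$, then the network is unsatisfiable. So we assume from now on that $L(x,x)=\{\id\}$ for all $x$.

\subsection{One Block}

An \emph{inner solution} of $X\subseteq V$ is a consistent labelling of $X$ by inner atoms from the lists.

\begin{lemma}\label{lem:inner}
Whether $X$ has an inner solution can be decided in polynomial time. If it has one, then it has a pointwise greatest one, $N_X$, which can be computed in polynomial time.
\end{lemma}
\begin{proof}
A triangle of inner atoms violates (C1) exactly if its labels are $\id,\alpha,\beta$ with $\alpha<\beta$, or $\alpha,\beta,\e_4$ with $\alpha,\beta\in\{\e_1,\e_2\}$. In both cases,
\begin{equation}\label{eq:inner}
\parbox{0.8\textwidth}{the largest label occurs only once, and the triangle still violates (C1) if the other two labels are decreased.}
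\end{equation}
Remove all outer atoms from the lists, and let $U(x,y)$ denote the maximum of the current list of $(x,y)$. As long as $U$ violates (C1) on some triangle, delete the largest label of that triangle from its list. By~\eqref{eq:inner}, no inner solution uses a deleted value. After $O(|X|^2)$ deletions, either some list is empty, or $U$ is an inner solution. In the latter case it is the greatest one.
\end{proof}

\subsection{Two Blocks}

Let $X,Y\subseteq V$ be disjoint sets that have inner solutions. An \emph{$(X,Y)$-solution} is a map $M\colon X\times Y\to D$ with values in the lists which, with respect to $N_X$ and $N_Y$, is a matrix with safe rows. We call $X$ and $Y$ \emph{separable} if there is an $(X,Y)$-solution or a $(Y,X)$-solution.

\begin{lemma}\label{lem:sep}
The problem of deciding that $X$ and $Y$ are not separable is in NP.
\end{lemma}
\begin{proof}
It suffices to certify that there is no $(X,Y)$-solution, since the same can then be done for $(Y,X)$. Restrict the lists on $X\times Y$ to $D$. While all lists are non-empty, let $U\colon X\times Y\to D$ give their current maxima. We allow two kinds of deletion.
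\begin{enumerate}
\item If two positions in one row or one column of $U$ have values $c<c'$ that violate the corresponding relation $Q_\alpha$ or $P_\alpha$, delete $c'$ from the list of its position.
\item If $v_0,\dots,v_k$ is a trap in $U(x,\cdot)$, delete $\xp$ from the list of $(x,v_k)$.
\end{enumerate}
Let $M$ be an $(X,Y)$-solution with values in the current lists, so that $M\le U$ pointwise. A deletion of the first kind does not remove a value of $M$, by Observation~\ref{obs:rel}(4). Neither does a deletion of the second kind: if $M(x,v_k)=\xp$, then the same sequence is a trap in $M(x,\cdot)$. Hence, if some list becomes empty, there is no $(X,Y)$-solution.

Conversely, if all lists are non-empty and no deletion applies, then $U$ is an $(X,Y)$-solution. So if there is no such solution, some sequence of at most $6|X||Y|$ deletions empties a list. This sequence, with the traps it uses, is the certificate. It has polynomial size, because cutting out the part between two visits of the same point turns a trap into a trap.
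\end{proof}

\begin{lemma}\label{lem:merge}
Let $N$ be a solution of $(V;f)$, and let $X$ and $Y$ be non-empty subsets of two distinct blocks of $N$. Then $X$ and $Y$ are separable.
\end{lemma}
\begin{proof}
The restrictions of $N$ to $X$ and to $Y$ are inner solutions, so they lie below $N_X$ and $N_Y$. Say that $X$ is on the row side, and let $M$ be the restriction of $N$ to $X\times Y$. By Observation~\ref{obs:rel}(1), $M$ is also a matrix with respect to $N_X$ and $N_Y$. The conditions on inner labels in Definition~\ref{def:trap} are upper bounds, so a trap with respect to $N_Y$ would be a trap with respect to $N$. Hence $M$ is an $(X,Y)$-solution.
\end{proof}

\subsection{Arbitrarily Many Blocks}

\begin{proposition}\label{prop:conp}
$\nsp(\bA)$ is in coNP.
\end{proposition}
\begin{proof}
Start with the partition of $V$ into singletons. A \emph{merge} replaces two parts that have inner solutions and are not separable by their union. We claim that $(V;f)$ has no solution if and only if some sequence of merges produces a part without an inner solution.

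Suppose that $N$ is a solution. By induction and Lemma~\ref{lem:merge}, every part produced by merges is contained in a block of $N$. Hence every such part has an inner solution.

Suppose, conversely, that every part that can be produced has an inner solution. Merge as long as possible. This ends with a partition whose parts are pairwise separable. Label each part $X$ by $N_X$. For each pair of parts $X,Y$, choose an $(X,Y)$-solution or a $(Y,X)$-solution. Consistency imposes no condition on points from three different blocks, and each trap lies within one matrix. So these independent choices form a solution. This proves the claim.

There are fewer than $|V|$ merges in any sequence. By Lemmas~\ref{lem:inner} and~\ref{lem:sep}, each merge has a certificate that can be verified in polynomial time, and the absence of an inner solution can be checked in polynomial time. By Theorem~\ref{thm:char}, unsatisfiability is therefore in NP.
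\end{proof}

\section{Proof of the Result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
The algebra $\bA$ has $17$ atoms, and it is integral and representable by Theorem~\ref{thm:char}. Propositions~\ref{prop:hard} and~\ref{prop:conp} give the statements about its complexity. If a coNP-complete problem is in NP or is NP-hard, then $\mathrm{NP}=\mathrm{coNP}$.
\end{proof}

Proposition~\ref{prop:conp} depends on the precise choice of the composition table. A small change introduces real choices and raises the complexity by one quantifier.

\begin{proposition}\label{prop:sigma}
There is a finite integral representable relation algebra $\bA'$ such that $\nsp(\bA')$ is $\Sigma_2^p$-complete.
\end{proposition}
\begin{proof}
Split each atom $\alpha\ne\id$ of $\bA$ into a red and a blue copy, and let converse preserve colours. Call a labelling by the new atoms consistent if it is consistent when colours are ignored, points joined by $\id$ have the same labels to all points, and there is no red triangle. This defines $\bA'$ as in Section~\ref{sec:algebra}. Traps are defined without regard to colours.

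The proofs of Lemma~\ref{lem:notrap}, Proposition~\ref{prop:ext}, and Theorem~\ref{thm:char} remain valid if every label chosen in them is blue. In particular, a new point has red labels only to $x$ and $y$, so it creates no red triangle. Thus $\bA'$ is representable, and an $\bA'$-network is satisfiable if and only if it has a solution. The latter condition is in $\Sigma_2^p$.

For hardness, we reduce from deciding $\exists\bar a\,\forall\bar b\;\neg\Phi(\bar a,\bar b)$ for 3-CNF formulas $\Phi$, which is $\Sigma_2^p$-complete~\cite{Sto76}. Take the network from Proposition~\ref{prop:hard}. For each point $u$ that stands for a literal over $\bar a$, allow $(z,u)$ to be either a blue $\xm$ or a red $\xg$. In the latter case, call $u$ \emph{blocked}. Colour a pair in $Y$ red if it consists of complementary literals over $\bar a$. All other labels are blue.

The red graph on $Y$ is bipartite. So a choice of labels is consistent exactly if no two complementary literals are blocked. If $\Phi(\bar a,\cdot)$ is unsatisfiable for some value of $\bar a$, block all literals that are false under this value. A trap would then satisfy $\Phi(\bar a,\cdot)$, so we have a solution. Conversely, given a solution, choose a value of $\bar a$ that makes all blocked literals false. A satisfying assignment of $\Phi(\bar a,\cdot)$ would yield a trap, so there is none.
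\end{proof}

\section{Connection to the Atom Structure}\label{sec:atom}

The \emph{atom structure} of a finite relation algebra has the atoms as its domain. Its relations are all sets of atoms, the graph of converse, and the set of allowed triples. Its polymorphisms are therefore conservative: they always return one of their arguments.

For a symmetric algebra with a flexible atom, Bodirsky and Kn\"auer~\cite{BK22} showed that the network satisfaction problem is in P if the atom structure has a \emph{Siggers polymorphism}, that is, a polymorphism $f$ with $f(x,x,y,y,z,z)=f(y,z,x,z,x,y)$ for all $x,y,z$. They observed that the Point Algebra is tractable although it has no such polymorphism. Our algebra shows that, for general algebras, the condition is not sufficient either, unless $\mathrm P=\mathrm{NP}$.

\begin{proposition}\label{prop:siggers}
The atom structure of $\bA$ has a Siggers polymorphism.
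\end{proposition}
\begin{proof}
A finite structure whose polymorphisms are conservative has a Siggers polymorphism, unless there is a two-element subset on which all polymorphisms are projections~\cite{Bul03,Sig10}. So it suffices to find a polymorphism $h$ that is not a projection on any pair of atoms.

The \emph{direction} of an outer atom tells whether it lies in $D$. Its \emph{value} is the entry $c$ such that the atom is $c$ or $c^\smile$. Define a ternary operation $h$ as follows. If all arguments are inner, return their maximum. Otherwise, select a direction: the majority direction if all three arguments are outer, and the direction of the first outer argument if not. Among the outer arguments with the selected direction, return one of largest value.

The operation $h$ is conservative and commutes with converse. On two outer atoms of opposite directions it is the majority operation. On any other pair it is the maximum for some order. So it is not a projection on any pair.

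Now apply $h$ to three consistent labellings of $\{x,y,z\}$. If at least two of the three resulting labels are inner, then all labels involved are inner, and the result is consistent by~\eqref{eq:inner}. If none is inner, there is nothing to check.

Suppose that only the label $\alpha$ of $(x,y)$ is inner. In each of the three labellings, the labels of $(x,z)$ and $(y,z)$ are then both inner, or both outer with the same direction. So $h$ selects the same direction and the same arguments for these two pairs. By Observation~\ref{obs:rel}(1), the selected pairs of values all lie in $P_\alpha$ or all lie in $Q_\alpha$, according to the direction. Both relations are closed under coordinatewise maximum by Observation~\ref{obs:rel}(4). Hence the result is consistent.
\end{proof}

\section{Conclusion}

We constructed a finite relation algebra with a coNP-complete network satisfaction problem. Unless $\mathrm{NP}=\mathrm{coNP}$, the answer to the RBCP is therefore not a dichotomy between P and NP-hardness, even among algebras whose problem is decidable. The hardness of our example is not visible in the atom structure. It comes from the witnesses that every representation has to contain.

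Three questions are not settled by this construction. First, a coNP-complete problem is NP-hard under Turing reductions, so we do not obtain an intermediate problem in that sense. Is every network satisfaction problem in P, NP-hard, or coNP-hard? Second, we made essential use of non-symmetric atoms to distinguish rows from columns. Is there a symmetric example? Third, our algebra has atomic closed networks that are unsatisfiable. If every atomic closed network is satisfiable, then the problem is in NP, and our method does not apply. The classification of these algebras is highlighted as an open problem in~\cite{BJKKW}.

\end{document}
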